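\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P^2}
\numberwithin{equation}{section}
\title[The mapping class group in non-orientable genus 4]
{A short proof of the presentation for the mapping class group of
the closed non-orientable surface of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Szepietowski obtained a finite presentation for the mapping class
group of the closed non-orientable surface of genus $4$ from its
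action on the ordered complex of curves. We prove his theorem
without using a complex of curves. Two involutions of the surface
act on the Teichm\"uller space as reflections, and the walls of
their conjugates are pairwise disjoint. A ping-pong argument then
reduces the theorem to Van Buskirk's presentation for the braid
group of the projective plane.
\end{abstract}

\maketitle

\section{Introduction}
Finite presentations for the mapping class group $\M(F)$ of a
surface $F$ usually come from an action on a simply connected
complex, as in the work of Hatcher and Thurston \cite{HT} and
Wajnryb \cite{W} on orientable surfaces. For closed non-orientable
$F$, finitely many generators were given by Chillingworth \cite{C},
and a presentation in genus $3$ by Birman and Chillingworth
\cite{BC}. Genus $4$ was settled by Szepietowski \cite{Sz}. His
proof rests on the simple connectivity of the ordered complex of
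curves and on presentations for surfaces with boundary computed in
\cite{Sz1}, and it goes through $5$ types of vertices, $11$ of edges
and $12$ of triangles. Paris and Szepietowski \cite{PS} later
treated every genus, by an induction in which \cite{Sz} is quoted as
a base case. We know of no other proof for genus $4$.

The proof given here uses a coincidence of dimensions. If $F$ has
genus $4$, then its orientable double cover has genus $3$, and in
genus $3$ the hyperelliptic locus has codimension one. As a result,
two involutions $t$ and $r$ of $F$, whose quotients are a disc and a
projective plane, act on the Teichm\"uller space of $F$ as
reflections. The walls of their conjugates are disjoint, because the
hyperelliptic involution of a Riemann surface is unique. Klein's
ping-pong argument then shows that all relations of $\M(F)$ come
from the centralizers of $t$ and $r$, which are essentially braid
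groups on four strings. Apart from textbook material we use
Chillingworth's generators, Van Buskirk's presentation \cite{VB},
and the residual finiteness of mapping class groups. No result of
\cite{Sz}, \cite{Sz1} or \cite{PS} is assumed.

The description of centralizers through quotient surfaces is due to
Birman and Hilden \cite{BH}. Hyperelliptic mapping class groups of
Klein surfaces were studied in \cite{BCG}, and a presentation for
the centralizer of $t$ was found by Stukow \cite{St}. Hyperelliptic
curves also appear as walls in the work of Heckman and Rieken
\cite{HR} on real plane quartics. From \cite{Sz} we borrow the
picture of $t$ as a reflection of the sphere and the computation
(\ref{v1}).

Section \ref{preli} contains the statement, Theorem \ref{main}, and
a verification of the relations. The ping-pong argument is in
Section \ref{s_action}, the two centralizers are described in
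Section \ref{s_cent}, and the proof is completed in Section
\ref{inj}.

\section{Preliminaries}\label{preli}
\subsection{Basic definitions.}
Remove from the round sphere four small congruent discs, centered at
equally spaced points of the equator, and glue each boundary circle
to itself by the antipodal map. From now on $F$ is the resulting
surface, and $\M(F)$ is the group of isotopy classes of its
homeomorphisms, composed from right to left. We draw the equator as
a horizontal line, with the crosscaps numbered from left to right
(Figure \ref{curves}). A homeomorphism of the sphere which permutes
the discs isometrically induces an element of $\M(F)$, and this
element depends only on the isotopy class relative to the four
centers.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw (0.2,0)--(6.3,0);
\node[above] at (6,0) {$\beta$};
\foreach \i in {1,2,3}{
 \draw (1.3*\i,.25) to[out=60,in=120] (1.3*\i+1.3,.25);
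 \draw (1.3*\i,-.25) to[out=-60,in=-120] (1.3*\i+1.3,-.25);
 \node at (1.3*\i+.65,.85) {$\alpha_{\i}$};}
\foreach \i in {1,2,3,4}{
 \draw[fill=gray!30] (1.3*\i,0) circle (.25);}
\begin{scope}[xshift=7cm]
\draw (3.9,.25) to[out=60,in=120] (5.2,.25);
\draw[rounded corners=4pt] (3.9,-.25)--(3.9,-.55)--(3.25,-.55)
 --(3.25,.6)--(1.95,.6)--(1.95,-.9)--(5.2,-.9)--(5.2,-.25);
\node at (4.55,.85) {$\alpha_4$};
\foreach \i in {1,2,3,4}{
 \draw[fill=gray!30] (1.3*\i,0) circle (.25);}
\end{scope}
\end{tikzpicture}
\caption{\label{curves}The curves $\alpha_i$ and $\beta$.}
\end{figure}

The equator gives a two-sided curve $\beta$. Let $b$ be the Dehn
twist about $\beta$ which is right-handed along the arc through
$\infty$. For $i\le3$ let $a_i$ be the Dehn twist about $\alpha_i$
which is right-handed along the upper arc, and let $u_i$ be the
{\it crosscap transposition} induced by the right (counterclockwise)
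half twist exchanging the discs $i$ and $i+1$. It preserves
$\alpha_i$ and reverses the orientation of its neighborhood, so
$u_ia_iu_i^{-1}=a_i^{-1}$. The {\it crosscap slide}
$y_i=a_i^{-1}u_i=u_ia_i$ pushes the $i$-th crosscap once around
$\alpha_i$, starting along the lower arc.

Dragging the lower arc of $\alpha_3$ over the second crosscap gives
the curve $\alpha_4=y_2^{-1}(\alpha_3)$. The twist about it which is
right-handed along the long arc is
$$a_4=y_2^{-1}a_3^{-1}y_2.$$
Finally, let $t$ be the involution of $F$ induced by the reflection
in the equator. These are the generators of \cite{Sz}. There the
long arc of $\alpha_4$ is drawn on the other side of $\infty$, and
$t$ is defined by relation (17) below.

The fixed set of $t$ consists of $\beta$ and one point in each
crosscap. The quotient $F/t$ is the upper hemisphere with four
semicircles folded in half, that is, a disc with boundary $\beta$
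and four branch points. The curves $\alpha_1,\alpha_2,\alpha_3$
project to a chain of arcs joining these points, and $a_1,a_2,a_3$
are lifts of the right half twists about these arcs.

We say that $x$ {\it inverts} $y$ if $xyx^{-1}=y^{-1}$. We call
$(x_1,x_2,x_3)$ a {\it braid triple} if $x_1x_3=x_3x_1$ and
$x_ix_2x_i=x_2x_ix_2$ for $i=1,3$. For such a triple put
$z=x_2x_3^2x_2$ and $c=zx_3$. As is well known from the braid group,
$z$ commutes with $x_3$, the element $x_1zx_1$ commutes with $x_2$
and $x_3$, and
\begin{equation}\label{full}
(x_1x_2x_3)^4=(x_1zx_1)\,z\,x_3^2=(x_1c)^2.
\end{equation}

\subsection{Statement of the main result.}

\begin{theorem}[Szepietowski]\label{main}
The elements $a_1$, $a_2$, $a_3$, $a_4$, $b$, $u_1$, $u_2$, $u_3$,
$t$ generate $\M(F)$, and the following relations are defining:

\noindent $(1)\ a_1a_3=a_3a_1;\quad$ $(2)\ a_4a_3=a_3a_4;\quad$
$(3)\ ba_i=a_ib$ for $i=1,2,3;$\\
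$(4)\ a_ia_2a_i=a_2a_ia_2$ for $i=1,3,4;$\\
$(5)\ (a_1a_2a_3)^4=1;\quad$ $(6)\ (a_4a_2a_3)^4=1;$\\
$(7)\ u_3a_1u_3^{-1}=a_1;\quad$ $(8)\ u_3a_3u_3^{-1}=a_3^{-1};\quad$
$(9)\ u_3a_2u_3^{-1}=a_2a_4^{-1}a_2^{-1};$\\
$(10)\ (u_3a_4)^2=1;\quad$ $(11)\ (u_3b)^2=1;\quad$
$(12)\ u_3a_4u_3^{-1}=u_1a_4u_1^{-1};$\\
$(13)\ u_1u_3=u_3u_1;\quad$ $(14)\ u_1^2=u_3^2;\quad$
$(15)\ u_1=(a_1a_2a_3)^2u_3(a_1a_2a_3)^2;$\\
$(16)\ u_2=a_3^{-1}a_2^{-1}u_3^{-1}a_2a_3;\quad$
$(17)\ t=u_3u_2u_1a_1a_2a_3;$\\
$(18)\ t^2=1;\quad$ $(19)\ tu_3t=u_3^{-1};\quad$
$(20)\ tbt=b^{-1};$\\
$(21)\ ta_i=a_it$ for $i=1,2,3$.
\end{theorem}

We will use the abbreviations
$$p=a_1a_2a_3,\quad z=a_2a_3^2a_2,\quad c=za_3,\quad v_1=u_1t,\quad
v_3=u_3t.$$

\begin{lemma}\label{alg}
The relations other than $(2,6,10,12)$ imply these four, and also
$$v_1=a_1ca_4,\qquad (a_1c)^2=(ca_4)^2=v_1^2=v_3^2=1.$$
\end{lemma}

\begin{proof}
By (1,4,5,15,21), conjugation by $p^2$ fixes $t$ and exchanges $a_1$
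with $a_3$ and $u_1$ with $u_3$. Hence (7,8,18,19,21) show that
$v_1^2=v_3^2=1$, and that $v_1$ inverts $a_1$ and commutes with
$a_3$. By (17,21) we have $t=pu_3u_2u_1$, so
\begin{equation}\label{v1}
v_1=tu_1^{-1}\stackrel{(16)}{=}
p\,u_3a_3^{-1}a_2^{-1}u_3^{-1}a_2a_3\stackrel{(8,9)}{=}a_1za_4a_3.
\end{equation}
Since $a_3$ commutes with $v_1$, $a_1$ and $z$, we obtain (2) and
$v_1=a_1ca_4$. Thus $(ca_4)^2=(a_1^{-1}v_1)^2=1$. By (\ref{full})
this gives (6), while (5) gives $(a_1c)^2=1$.

As $(v_1a_4^{-1})^2=1$, the element $v_1$ inverts $a_4$. So does
$v_3$. Indeed, by (9) it exchanges $a_2$ with
$x=a_2a_4^{-1}a_2^{-1}$, hence it conjugates $a_4=a_2^{-1}x^{-1}a_2$
to $x^{-1}a_2^{-1}x$, which equals $a_4^{-1}$ by (4). Therefore
$v_1v_3=u_1u_3^{-1}$ commutes with $a_4$, and (12) follows from
(13). Finally $a_4u_1=a_4v_1^{-1}t=a_1ct$ has square $1$, and
$(u_3a_4)^2=(u_1a_4)^2$ by (12,14). This proves (10).
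\end{proof}

\begin{prop}\label{sat}
Relations $(1)$--$(21)$ hold in $\M(F)$.
\end{prop}

\begin{proof}
Disjointness of supports gives (1,3,7,13), and (8) was noted above.
Since $a_1,a_2,a_3$ are lifted from $F/t$, we have (21) and the
cases $i=1,3$ of (4). The case $i=4$ follows, because $y_2^{-1}$
conjugates $a_2,a_3$ to $a_2^{-1},a_4^{-1}$. The reflection $t$
inverts $b$ and each $u_i$, which gives (18,19,20). Both sides of
(14) are the right twist $d$ about a circle $\delta$ separating the
first two crosscaps from the last two.

The element $q=u_3u_2u_1$ is induced by the quarter turn of the
sphere taking the disc $i$ to the disc $i-1$ (mod $4$). It commutes
with $t$ and descends to a quarter turn of the disc $F/t$, while $p$
descends to the opposite quarter turn, up to isotopy relative to the
branch points. Lifting this isotopy, we see that $qp$ is isotopic to
$1$ or $t$ through homeomorphisms preserving $\beta$. Now $p$
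preserves the sides of $\beta$. On the other hand $q$ exchanges
them, since the upper side of each arc of $\beta$ continues through
a crosscap as the lower side of the next arc. Hence $qp=t$, which is
(17).

Thus $p=q^{-1}t$, and (5) follows. From $qu_{i+1}q^{-1}=u_i$ we get
$p^{-1}u_{i+1}p=u_i^{-1}$, hence (15) and, using (7), also (16).
From $qa_3q^{-1}=a_2$ and $u_1a_3=a_3u_1$ we get
$u_3u_2a_3=a_2u_3u_2$. Conjugation by $t$ turns this into
$u_3a_2u_3^{-1}=u_2^{-1}a_3u_2$, which is (9) because $y_2=u_2a_2$.

For (11), cut $F$ along $\alpha_1$ and $\alpha_3$. Each side of
$\delta$ becomes a pair of pants, so we obtain a sphere $P$ with
four holes, which we orient like the plane near $\delta$. The curve
$\beta$ meets $\delta$ twice, once on the arc through $\infty$, and
in each pair of pants it separates the two copies of $\alpha_i$.
Thus $b$ and $d$ are right twists of $P$, and $u_3$ acts on $P$ as a
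right half twist about $\delta$. By the lantern relation \cite{FM},
$d\,(u_3^{-1}bu_3)\,b=(u_3b)^2$ is the product of the four right
boundary twists of $P$. Regluing either $\alpha_1$ or $\alpha_3$
destroys orientability, so these twists are $a_1$, $a_1^{-1}$, $a_3$
and $a_3^{-1}$. This proves (11), and Lemma \ref{alg} gives the
remaining relations.
\end{proof}

Write $\G$ for the group presented by (1)--(21), and
$$\Phi\colon\G\to\M(F)$$
for the homomorphism provided by Proposition \ref{sat}. It is onto,
because $a_1,a_2,a_3,b,y_3$ generate $\M(F)$ by Chillingworth's
theorem \cite{C}. In both groups put
$$r=tb,\qquad w=u_1u_3^{-1}.$$
In $\G$ define
$$\K=\langle a_1,a_2,a_3,a_4\rangle,\qquad
\cS=\{r\}\cup\{ktk^{-1}\,|\,k\in\K\},$$
and let $K=\Phi(\K)$ and $S=\Phi(\cS)$. A word $s_1\cdots s_n$ is
{\it reduced} if $s_i\ne s_{i+1}$ for all $i$.

\begin{lemma}\label{normal}
In $\G$ the element $r$ has square $1$ and centralizes $\K$, while
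$w$ belongs to $\K$ and commutes with $t$. Every element of $\G$ is
a reduced word in $\cS$ times an element of $\K$. Every element of
$\M(F)$ is a reduced word in $S$ times an element of $K$.
\end{lemma}

\begin{proof}
By (18,20), $r^2=1$. By (11), $(v_3r)^2=1$, so $r$ commutes with
$v_3$. It commutes with $a_1,a_2,a_3$ by (3,21), hence also with
$a_4=a_2^{-1}v_3a_2^{-1}v_3a_2$. By Lemma \ref{alg}, $\K$ contains
$v_1$, and therefore $v_3=p^2v_1p^2$ and $w=v_1v_3$. By (14),
$twt=u_1^{-1}u_3=w$.

Since $u_1=v_1t$, $u_3=v_3t$ and $b=tr$, relation (16) shows that
$\K$ and $\cS$ generate $\G$. The set $\cS$ is invariant under
conjugation by $\K$, and its elements have square $1$. So in any
product we may move the factors from $\K$ to the right and then
cancel equal neighbors. The same works in $\M(F)$, as $\Phi$ is
onto.
\end{proof}

\section{The action of $\M(F)$ on the Teichm\"uller space}
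\label{s_action}
We first represent $r$ by an involution. Take a thin annulus around
$\beta$, with coordinates $(\theta,x)\in\R/2\pi\Z\times[-1,1]$ in
which
$$t(\theta,x)=(\theta,-x),\qquad
b(\theta,x)=(\theta+\pi+\varphi(x),x),$$
where $\varphi$ is a smooth odd function equal to $\pi$ near $1$.
Then $r=tb$ is an involution. It agrees with $t$ outside the
annulus, and acts freely on the annulus with quotient a M\"obius
strip. Hence $F/r$ is a projective plane with four branch points.

Let $\T$ be the Teichm\"uller space of $F$, that is, the space of
isotopy classes of hyperbolic metrics or, equivalently, of conformal
structures. We need the following classical facts (see \cite{MS},
\cite{SS}).
\begin{itemize}
\item[(T1)] $\T$ is a smooth manifold homeomorphic to $\R^6$, and
$\M(F)$ acts on it smoothly and properly discontinuously. Isotopic
isometries of a hyperbolic metric on $F$ are equal.
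\item[(T2)] If $s$ is a smooth involution of $F$, then pulling back
is a homeomorphism from the Teichm\"uller space of the orbifold
$F/s$ onto the fixed set $W_s$ of $s$ in $\T$. This space is a cell
of dimension $2m-3\chi$, where $m$ is the number of cone points and
$\chi$ is the Euler characteristic of the underlying surface of
$F/s$.
\end{itemize}
Call $s\in\M(F)$ a {\it reflection} if it is conjugate to $t$ or to
$r$, and call $W_s$ its {\it wall}. By (T1), a compact set meets
only finitely many walls.

\begin{prop}\label{walls}
The wall of a reflection $s$ is connected, and it divides $\T$ into
two open sides which are exchanged by $s$. Distinct reflections have
disjoint walls.
\end{prop}

\begin{proof}
For both $t$ and $r$ we have $m=4$ and $\chi=1$, so $W_s$ is a cell
of dimension $5$. As the fixed set of a smooth involution, it is a
properly embedded submanifold, and $s$ reverses its normal
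direction. The first claim now follows from the Jordan--Brouwer
theorem.

If $W_s$ meets $W_{s'}$, then $s$ and $s'$ are represented by
isometric involutions of one hyperbolic metric, each having four
isolated fixed points. Lift them to orientation preserving maps of
the orientable double cover, which is a Riemann surface of genus
$3$. Each lift is a holomorphic involution fixing the eight points
over the isolated fixed points, so it is hyperelliptic by the
Riemann--Hurwitz formula. A Riemann surface of genus $3$ has at most
one hyperelliptic involution. Hence $s=s'$.
\end{proof}

Let $C(s)$ denote the centralizer of $s$ in $\M(F)$. It preserves
$W_s$.

\begin{prop}\label{ping}
The only reduced words in $S$ which represent elements of $C(r)$ are
the empty word and $r$. Moreover $C(r)=K\times\langle r\rangle$. In
particular, no nonempty reduced word in $S$ represents an element of
$K$.
\end{prop}

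\begin{proof}
Note that $t\ne r$, since $b\ne1$. Let $H_r$ be the side of $W_r$
which does not contain $W_t$. Its stabilizer in $C(r)$ has index
$2$, so it is normal. This stabilizer contains $a_1,a_2,a_3$, which
preserve both $W_r$ and $W_t$. It also contains $a_4$, which is
conjugate to $a_2$ in $K\subseteq C(r)$ by (4). Thus $K$ preserves
$H_r$, and $r\notin K$. For $s\in S\backslash\{r\}$ let $H_s$ be the
side of $W_s$ which does not contain $W_r$.

We claim that $W_{s'}$ is not contained in $H_s$, for any distinct
$s,s'\in S$. If $s'=r$ this is the definition of $H_s$, and if $s=r$
it holds because $K$ preserves $H_r$. Otherwise let $n(s)$ be the
number of walls having $W_r$ and $W_s$ on opposite sides. It is
finite, since all these walls meet a fixed path from $W_r$ to $W_s$.
Also $n(s)=n(s')$, since $s$ and $s'$ are conjugate under $K$. A
wall counted by $n(s)$ must meet the connected set
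$\T\backslash H_s$, so it misses $\overline{H_s}=H_s\cup W_s$. If
$W_{s'}\subset H_s$, then every such wall separates $W_r$ from
$W_{s'}$, and so does $W_s$. This gives $n(s')>n(s)$, a
contradiction.

By the claim, the connected set $\overline{H_{s'}}$ misses $W_s$ and
is not contained in $H_s$. So it lies on the other side of $W_s$,
and
$$s(\overline{H_{s'}})\subset H_s\qquad
\textrm{for distinct }s,s'\in S.$$
Let $g=s_1\cdots s_n$ be a nonempty reduced word. If $s_n\ne r$,
then by induction $g(W_r)\subset H_{s_1}$. Hence $g(W_r)\ne W_r$ and
$g\notin C(r)$. If $s_n=r$ and $n>1$, apply this to $gr$. This
proves the first assertion, and the rest follows from Lemma
\ref{normal} and $r\notin K$.
\end{proof}

\section{Centralizers of the reflections}\label{s_cent}

\begin{lemma}\label{equiv}
For $s\in\{t,r\}$, every element of $C(s)$ has a representative
commuting with the homeomorphism $s$.
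\end{lemma}

\begin{proof}
Let $h$ be a diffeomorphism representing an element of $C(s)$, and
let $X$ be an $s$-invariant hyperbolic metric. Then $h_\ast X$
represents a point of $W_s$. By (T2) we may change $h$ by an isotopy
so that $h_\ast X$ is $s$-invariant. Now $s$ and $hsh^{-1}$ are
isotopic isometries of $h_\ast X$, so they are equal.
\end{proof}

\begin{prop}\label{cent_t}
The group $C(t)$ is generated by $a_1$, $a_2$, $a_3$, $w$ and $t$.
\end{prop}

\begin{proof}
The element $w=u_1u_3^{-1}$ is induced by the half turn of the
sphere which exchanges the discs $1,2$ and the discs $3,4$. It
commutes with $t$ and reverses $\beta$, so it reverses the
orientation of the disc $F/t$. By Lemma \ref{equiv} any element of
$C(t)$, multiplied by $w$ if necessary, descends to an orientation
preserving homeomorphism of this disc. Such a homeomorphism is
isotopic, relative to the branch points, to a word in the three
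standard half twists. The two lifts of this word are a word in
$a_1,a_2,a_3$ and its product with $t$.
\end{proof}

Let $Q\subset F/r=\RP$ be the set of branch points, and let $L$ be
the subgroup of the mapping class group $\M(\RP,Q)$ formed by the
classes which lift to $F$.

\begin{prop}\label{cent_r}
The group $C(r)/\langle r\rangle$ is isomorphic to $L$.
\end{prop}

\begin{proof}
Lifting defines a homomorphism $L\to C(r)/\langle r\rangle$, which
is onto by Lemma \ref{equiv}. An element $f$ of its kernel acts
trivially on $W_r$, hence by (T2) on the Teichm\"uller space of
$F/r$. So for every conformal structure on $\RP$, the class $f$
contains a conformal automorphism preserving $Q$. Take a round
metric in which $Q$ is in generic position. Its conformal
automorphisms are isometries, and only the identity preserves $Q$.
Thus $f=1$.
\end{proof}

By a theorem of Van Buskirk \cite{VB} (see also \cite{GG}), the
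braid group of $\RP$ on four strings has generators
$\rho_1,\dots,\rho_4$ and $\sigma_1,\sigma_2,\sigma_3$, the latter
being the standard generators supported in a disc. Its defining
relations say that $(\sigma_1,\sigma_2,\sigma_3)$ is a braid triple
and that
\begin{gather*}
\sigma_i\rho_j=\rho_j\sigma_i\ \ (j\ne i,i+1),\qquad
\rho_{i+1}=\sigma_i^{-1}\rho_i\sigma_i^{-1},\\
\rho_{i+1}^{-1}\rho_i^{-1}\rho_{i+1}\rho_i=\sigma_i^2,\qquad
\rho_1^2=\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1.
\end{gather*}
Adding the relation $(\sigma_1\sigma_2\sigma_3)^4=1$ gives
$\M(\RP,Q)$, by Scott \cite{Sc}. In the rest of this section
$z=\sigma_2\sigma_3^2\sigma_2$ and $c=z\sigma_3$.

\begin{prop}\label{pres_L}
The group $L$ has a presentation with generators
$\sigma_1,\dots,\sigma_4$ and relations saying that
$(\sigma_1,\sigma_2,\sigma_3)$ and $(\sigma_4,\sigma_2,\sigma_3)$
are braid triples and
$$(\sigma_1c)^2=(c\sigma_4)^2=(\sigma_1c\sigma_4)^2=1.$$
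\end{prop}

\begin{proof}
We first eliminate $\rho_2,\rho_3,\rho_4$. The relation with right
hand side $\sigma_i^2$ says that $\xi_i=\rho_i\sigma_i^{-1}\rho_i$
inverts $\sigma_i$. Suppose that $\rho=\rho_1$ commutes with
$\sigma_2$ and $\sigma_3$. Then $\rho_2$ commutes with $\sigma_3$,
and for $i=1,2$ we have
$$\rho_{i+2}=\sigma_{i+1}^{-1}\sigma_i^{-1}\rho_i\,
\sigma_i^{-1}\sigma_{i+1}^{-1},\qquad
\xi_{i+1}=\sigma_i^{-1}\sigma_{i+1}^{-1}\xi_i\,
\sigma_{i+1}^{-1}\sigma_i^{-1}.$$
By the braid relations, $\rho_{i+2}$ commutes with $\sigma_i$ (hence
also $\rho_4$ with $\sigma_1$), and $\xi_{i+1}$ inverts
$\sigma_{i+1}$ if $\xi_i$ inverts $\sigma_i$. In view of
(\ref{full}), $\M(\RP,Q)$ is therefore generated by $\rho$ and a
braid triple $(\sigma_1,\sigma_2,\sigma_3)$, subject only to
\begin{gather*}
(\sigma_1c)^2=1,\qquad \rho\sigma_2=\sigma_2\rho,\qquad
\rho\sigma_3=\sigma_3\rho,\\
\rho^2=\sigma_1z\sigma_1,\qquad
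\rho\sigma_1^{-1}\rho\textrm{ inverts }\sigma_1.
\end{gather*}

There are exactly two double covers of $\RP$ with branch set $Q$,
distinguished by their monodromy along a one-sided curve. The
$\sigma_i$ preserve each of them, whereas sliding a point of $Q$
along a one-sided loop exchanges them. So $L$ has index $2$, it
contains the $\sigma_i$, and it does not contain $\rho$.

Apply the Reidemeister--Schreier method with the transversal
$\{1,\rho\}$. It gives the generators $\sigma_1,\sigma_2,\sigma_3$,
$\sigma_4=\rho\sigma_1\rho^{-1}$ and $\kappa=\rho^2$. The relations
above and their conjugates by $\rho$ become:
\begin{itemize}
\item[(i)] for $j=1,4$, $(\sigma_j,\sigma_2,\sigma_3)$ is a braid
triple and $(\sigma_jc)^2=1$;
\item[(ii)] $\kappa=\sigma_1z\sigma_1=\sigma_4z\sigma_4$, and
$\kappa$ commutes with $\sigma_2$ and $\sigma_3$;
\item[(iii)] $\sigma_4^{-1}\kappa$ inverts $\sigma_1$, and
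$\kappa\sigma_1^{-1}$ inverts $\sigma_4$.
\end{itemize}
By (i) and (\ref{full}), the relations (ii) do no more than define
$\kappa$. Since $\sigma_3$ commutes with $\sigma_1$ and $\sigma_4$,
(iii) says that $c\sigma_4$ inverts $\sigma_1$ and that $\sigma_1c$
inverts $\sigma_4$. Given (i), each of these statements is
equivalent to $(\sigma_1c\sigma_4)^2=1$.
\end{proof}

\section{Injectivity of $\Phi$}\label{inj}

\begin{prop}\label{inj_K}
The restrictions of $\Phi$ to $\K$ and to $\cS$ are injective.
\end{prop}

\begin{proof}
By Proposition \ref{pres_L}, Lemma \ref{alg} and (1,2,4), the
assignment $\sigma_i\mapsto a_i$ defines an epimorphism $L\to\K$. By
Propositions \ref{ping} and \ref{cent_r}, $K\cong L$. Thus we have
epimorphisms
$$K\cong L\longrightarrow\K\stackrel{\Phi}{\longrightarrow}K.$$
The group $\M(F)$ embeds in the mapping class group of the
orientable double cover \cite{BC}, which is residually finite
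\cite{Gr}. So $K$ is finitely generated and residually finite, and
by Malcev's theorem every epimorphism $K\to K$ is injective. It
follows that $\Phi$ is injective on $\K$.

For $k\in\K$ we have $\Phi(ktk^{-1})\ne r$, because $K$ centralizes
$r$ and $t\ne r$ in $\M(F)$. It remains to show that if $\Phi(k)$
commutes with $t$, then $k$ commutes with $t$ in $\G$. By
Proposition \ref{cent_t}, $\Phi(k)$ equals $\Phi(a)$ or $\Phi(a)t$
for some $a\in\langle a_1,a_2,a_3,w\rangle\subseteq\K$. The second
case is impossible, since $t\notin K$ by Proposition \ref{ping}.
Hence $k=a$, and $a$ commutes with $t$ by (21) and Lemma
\ref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in\ker\Phi$. By Lemma \ref{normal}, $g=s_1\cdots s_nk$, where
$k\in\K$ and $s_1\cdots s_n$ is a reduced word in $\cS$. By
Proposition \ref{inj_K}, the word $\Phi(s_1)\cdots\Phi(s_n)$ in $S$
is also reduced. It represents $\Phi(k)^{-1}\in K$, so $n=0$ by
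Proposition \ref{ping}. Thus $g\in\K$, and $g=1$ by Proposition
\ref{inj_K}. The epimorphism $\Phi$ is therefore an isomorphism.
\end{proof}

\end{document}
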